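\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{question}{\textbf{Question}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{remark}{\textbf{Remark}}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\QQ{\overline{\Q}}
\def\e{\epsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[On Mahler's question for countable dense sets]{On Mahler's question for countable dense sets: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, K. Mahler asked for a transcendental entire function with rational coefficients under which the algebraic numbers have algebraic images and preimages. Marques and Moreira found such functions and, more generally, uncountably many with $f(X)=Y$, $f^{-1}(Y)=X$ and $f'\neq0$ on $X$. Here $X$ and $Y$ are countable dense subsets of $\C$, closed under conjugation, whose traces on $\R$ are both dense or both empty. In this paper, we allow arbitrary traces and determine exactly the pairs $(X,Y)$ for which this conclusion holds. We also show that the denominators of the coefficients can be prescribed, under a growth condition which is best possible.
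\end{abstract}

\maketitle

\section{Introduction}

An entire function is \textit{transcendental} if it is not algebraic over $\C(z)$ or, equivalently, if it is not a polynomial. We call it \textit{real} if its Taylor coefficients at the origin are real. A subset of $\C$ is \textit{symmetric} if it is closed under complex conjugation.

The values of a transcendental function on a countable set can be chosen with great freedom. In 1895, St\"ackel \cite{St1} showed that any countable set is mapped into any dense subset of $\C$ by some transcendental entire function. In 1902, he \cite{St2} found a transcendental germ which, together with its inverse, is algebraic at the algebraic points near the origin. For countable dense sets $X,Y\subseteq\C$, Barth and Schneider \cite{BS} obtained in 1972 an entire function with $f(X)=Y$ and $f^{-1}(Y)=X$, without arithmetic conditions on the coefficients. Mahler \cite[p.~53]{Mah} asked whether a transcendental entire function with rational coefficients can satisfy $f(\QQ)\cup f^{-1}(\QQ)\subseteq\QQ$, and Marques and Moreira \cite{MM1} proved that it can.

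By a \textit{solution} for a pair $(X,Y)$ we mean a transcendental entire function $f(z)=\sum_{n\ge0}a_nz^n$, with all $a_n\in\Q$, such that
\[
f(X)=Y,\qquad f^{-1}(Y)=X,\qquad f'(\alpha)\neq0\ \text{ for all }\alpha\in X.
\]
Throughout, $X$ and $Y$ are countable, dense and symmetric subsets of $\C$, and
\[
A=X\cap\R,\qquad B=Y\cap\R.
\]
The main theorem of Marques and Moreira \cite{MM2} provides uncountably many solutions when $A$ and $B$ are both dense in $\R$ or both empty, provided that
\begin{equation}\label{origin}
\text{there is } r\in\Q \text{ such that }\quad r\in Y\iff 0\in X.
\end{equation}
(Only the case $0\in X$ of this condition is listed there. The other case is also needed, since $f(0)\in\Q$.) Later, Alves \cite{Al} treated all the derivatives of $f$ at once for $X=Y=\QQ$. Without conditions on the coefficients, Buff, Gorbovickis and Huguin \cite{BGH} controlled periodic points as well, and Nadi \cite{Na} mapped countable dense subsets of $\R$ onto countable dense subsets of $\C$; the last paper also surveys the subject. These works leave open the following question.

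\begin{question}\label{q}
For which pairs $(X,Y)$ are there uncountably many solutions?
\end{question}

In this paper, we answer Question \ref{q} completely. To state the answer, let $E(A)$ be the boundary in $\R$ of the closure $\cl A$. It is closed and nowhere dense, and in each component of $\R\setminus E(A)$ the set $A$ is either dense or absent. Define a graph $\Gamma(A)$ as follows. Its \textit{vertices} are the components of $\R\setminus E(A)$. Its \textit{edges} are the isolated points of $E(A)$, also viewed as one-point sets, and each edge joins the two vertices of which it is an endpoint. A vertex or an edge is \textit{black} if it meets $A$, and \textit{white} otherwise. Define $E(B)$ and $\Gamma(B)$ in the same way.

A \textit{morphism} $h:\Gamma(A)\to\Gamma(B)$ sends vertices to vertices, sends an edge joining $I$ and $I'$ to an edge joining $h(I)$ and $h(I')$, and preserves colours. If $E(A)$ has no accumulation point in $\R$, then $\Gamma(A)$ is a finite or infinite path, and exactly one vertex or edge $C_0$ contains $0$. In this case we call $h$ \textit{admissible} if either
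\begin{itemize}
\item $0\in A$, and $h(C_0)$ contains a rational number belonging to $B$; or
\item $0\notin A$, and $\cl h(C_0)$ contains a rational number not belonging to $B$.
\end{itemize}

\begin{theorem}\label{t1}
Let $X$ and $Y$ be countable, dense and symmetric subsets of $\C$. The following are equivalent.
\begin{itemize}
\item[(a)] There are uncountably many solutions for $(X,Y)$.
\item[(b)] The set $E(A)$ has no accumulation point in $\R$, and there is an admissible morphism $\Gamma(A)\to\Gamma(B)$.
\item[(c)] For every countable, dense and symmetric set $X'$ with $X'\cap\R=A$, there is at least one solution for $(X',Y)$.
\end{itemize}
\end{theorem}

Thus (a) depends only on $A$ and $B$. Moreover, by (c), no hypothesis on $A$ and $B$ weaker than (b) can guarantee even one solution. In the following cases $\Gamma(A)$ is a single vertex, or a path with white vertices and black edges, and (b) can be read off at once.

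\begin{corollary}
The pair $(X,Y)$ has uncountably many solutions
\begin{itemize}
\item[(i)] when $A=\emptyset$, if and only if $B$ is not dense in $\R$;
\item[(ii)] when $A$ is nonempty and has no accumulation point in $\R$, if and only if $B$ has an isolated point, which is required to be rational if $0\in A$;
\item[(iii)] when $A$ is dense in $\R$ and $0\in A$, if and only if $B$ is dense in a neighbourhood of some point of $B\cap\Q$.
\end{itemize}
\end{corollary}

The construction in \cite{MM2} chooses each coefficient using the density of $\Q$, and it gives no information on the denominators. Our next two results show that these can be fixed in advance.

\begin{theorem}\label{t2}
Let $(d_n)_{n\ge1}$ be positive integers with $d_n^{1/n}\to\infty$. If $(X,Y)$ satisfies {\rm(b)}, then there are $2^{\aleph_0}$ solutions such that
\[
d_na_n\in\Z\quad\text{for all } n\ge1.
\]
On the other hand, if $d_n\mid d_{n+1}$ for all $n$ and $d_n^{1/n}\not\to\infty$, then there is no such solution for the pair $X=\Q(i)\setminus\{0\}$, $Y=\sqrt2+\Q(i)$, which satisfies {\rm(b)}.
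\end{theorem}

\begin{theorem}\label{t3}
Suppose that $A$ and $B$ are both dense in $\R$ or both empty, and let $r$ be as in \eqref{origin}. Let $\omega(n)\ge0$ tend to infinity. Then there are $2^{\aleph_0}$ solutions such that $f(0)=r$ and
\[
f^{(n)}(0)\in\Z,\qquad |f^{(n)}(0)|\le n^{\omega(n)}\qquad\text{for all } n\ge1.
\]
For $X=Y=\Q(i)$ and bounded $\omega$, there is no such solution.
\end{theorem}

In particular, the function sought by Mahler can be taken of exponential type $1$, with all its derivatives at the origin in $\Z$.

The proofs have to overcome three difficulties which do not arise in \cite{MM2}. First, the necessity of (b) is a rigidity statement. We derive it from a lemma of Hector on groups of analytic germs (see \cite{Gh}), which we prove in the form we need. Second, for general $A$ and $B$ the shape of $f$ must be controlled on the whole real line. For this we use an approximation theorem of Hoischen \cite{Ho}; see Burke \cite{Bu1,Bu2} for related work on monotone and piecewise monotone entire approximation. Third, once the denominators are fixed, the available functions form a totally disconnected set, and the implicit function theorem no longer applies. We replace it by an interpolation lemma in which infinitely many coefficients are rounded at each step. The general plan, fixing finitely many values at a time and excluding new preimages by Rouch\'e's theorem, is that of \cite{MM1,MM2}. The counting argument by which we move preimages appears in \cite[Section 2]{BGH}.

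\begin{remark}
In (a), ``uncountably many'' cannot be replaced by ``infinitely many''. Let $Y=(\Q(i)\setminus\R)\cup\{3\cdot2^k:k\in\Z\}$ and $X=\{z:\sin z\in Y\}$. Every function $2^k\sin z$, $k\in\Z$, is a solution. However, $E(A)$ accumulates at $0$, so the set of solutions is countable.
\end{remark}

\section{The proofs}

We first prove that (b) is necessary. We then construct the functions and, at the end, prove the two optimality statements. The \textit{$k$-jet} of $f$ at $x$ is $(f(x),f'(x),\ldots,f^{(k)}(x))$. The \textit{length} of a polynomial is the sum of the absolute values of its coefficients.

\subsection{Necessity}\label{nec}

\begin{lemma}[Hector]\label{hector}
Let $E\subseteq\R$ be closed and nowhere dense, and suppose that $E\cap(0,\infty)$ accumulates at $0$. Let $G$ be the group of real analytic germs $\gamma$ at $0$, with $\gamma(0)=0$ and $\gamma'(0)>0$, such that
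\begin{equation}\label{inv}
x\in E\iff\gamma(x)\in E
\end{equation}
for all sufficiently small $x>0$. Then $G$ is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
Suppose that $G$ is not trivial. Write each nontrivial element as $\gamma(x)=x-c(\gamma)x^{k(\gamma)}+\cdots$, with $k(\gamma)\ge1$ and $c(\gamma)\ne0$. Inversion preserves $k(\gamma)$ and changes the sign of $c(\gamma)$.

Fix $\gamma$ with $c(\gamma)>0$. Choose $\delta>0$ such that $\gamma$ is analytic with $\gamma'>0$ on $[0,\delta]$, and such that $\gamma(x)<x$ and \eqref{inv} hold on $(0,\delta]$. Take a component $(u_0,v_0)$ of $\R\setminus E$ with $0<u_0<v_0<\delta$. Put $u_n=\gamma^n(u_0)$ and $v_n=\gamma^n(v_0)$, where $\gamma^n$ is the $n$-th iterate. Each $(u_n,v_n)$ is a component of $\R\setminus E$, so $v_{n+1}\le u_n$. Also $v_n\to0$.

Let $K$ be a Lipschitz constant of $\log\gamma'$ on $[0,\delta]$. For $x,y\in[v_1,v_0]$, the chain rule gives
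\[
|\log(\gamma^n)'(x)-\log(\gamma^n)'(y)|\le K\sum_{j=0}^{n-1}(v_j-v_{j+1})\le K\delta.
\]
By the mean value theorem,
\[
v_n-u_n\ge\kappa(v_n-v_{n+1}),\qquad\text{where }\ \kappa=e^{-K\delta}\,\frac{v_0-u_0}{v_0-v_1}>0.
\]
Now let $\eta\in G$ be nontrivial with $c(\eta)>0$. For large $n$, the point $\eta(v_n)$ lies in $E$ and is less than $v_n$, so it is at most $u_n$. Hence
\[
v_n-\eta(v_n)\ge\kappa\,(v_n-\gamma(v_n)).
\]
Letting $n\to\infty$, we get $k(\eta)\le k(\gamma)$. By symmetry, all the nontrivial elements have the same exponent $k$, and then the last inequality gives $c(\eta)\ge\kappa c(\gamma)$.

Send each $\eta\in G$ to $\log\eta'(0)$ if $k=1$, and to its coefficient of $x^k$ if $k\ge2$. This is an injective homomorphism $G\to(\R,+)$, and $0$ is isolated in its image. So $G$ is infinite cyclic.
\end{proof}

\begin{proposition}\label{rigid}
If $E(A)$ has an accumulation point in $\R$, then only countably many real entire functions satisfy
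\begin{equation}\label{trace}
f^{-1}(B)\cap\R=A.
\end{equation}
\end{proposition}

\begin{proof}
Let $E'(A)$ and $E'(B)$ be the sets of accumulation points of $E(A)$ and $E(B)$. The set $E'(A)$ is closed, nonempty and different from $\R$. So we can fix $p\in E'(A)$ which is an endpoint of a component of $\R\setminus E'(A)$. After a translation and possibly a reflection of the variable, $p=0$ and $E(A)\cap(0,\infty)$ accumulates at $0$.

Let $f$ satisfy \eqref{trace}. It is not constant, because $A\ne\emptyset,\R$. At a real point $x$ with $f'(x)\neq0$ it is a local homeomorphism, and so
\begin{equation}\label{loc}
x\in E(A)\iff f(x)\in E(B),\qquad x\in E'(A)\iff f(x)\in E'(B).
\end{equation}
For small $\delta$, the function $f$ maps each of $(-\delta,0)$ and $(0,\delta)$ diffeomorphically onto an interval with endpoint $q=f(0)$. By \eqref{loc}, $q$ belongs to $E'(B)$ and is an endpoint of a component of $\R\setminus E'(B)$. This leaves countably many possibilities for $q$.

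Near $0$, write $f=q+\sigma\tilde f^{\,m}$, where $\sigma=\pm1$, $m\ge1$, and $\tilde f$ is real analytic with $\tilde f(0)=0$ and $\tilde f'(0)>0$. There are countably many possible triples $(q,\sigma,m)$. If $g$ also satisfies \eqref{trace} and has the same triple as $f$, then $g=f\circ\gamma$ near $0$, where $\gamma=\tilde f^{-1}\circ\tilde g$. By \eqref{loc}, for small $x>0$,
\[
x\in E(A)\iff g(x)\in E(B)\iff\gamma(x)\in E(A).
\]
By Lemma \ref{hector}, there are only countably many such $\gamma$. Each of them determines $g$.
\end{proof}

\begin{proof}[Proof that each of {\rm(a)} and {\rm(c)} implies {\rm(b)}]
In both cases there are uncountably many entire functions with rational coefficients which satisfy \eqref{trace} and have $f'\ne0$ on $A$. (For (c), note that there are uncountably many sets $X'$, and that a solution determines $X'=f^{-1}(Y)$.) By Proposition \ref{rigid}, $E(A)$ has no accumulation point. Fix a nonconstant function $f$ among these.

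Let $I$ be a vertex of $\Gamma(A)$. The nondegenerate interval $f(I)$ is contained in $\cl B$ if $I$ is black, and is disjoint from $B$ if $I$ is white. Hence its interior lies in a unique vertex $h(I)$ of $\Gamma(B)$, which has the colour of $I$.

Let $e$ be an edge joining $I$ and $I'$. We claim that $f|_\R$ has no local extremum at $e$. If $e\in A$, this holds because $f'(e)\ne0$. If $e\notin A$, then $I$ and $I'$ have different colours, since $e\in E(A)$, whereas a local extremum would give $h(I)=h(I')$. This proves the claim, so $f$ is strictly monotone near $e$. By \eqref{trace}, $h(e):=f(e)$ is then an edge of $\Gamma(B)$ which has the colour of $e$ and joins $h(I)$ and $h(I')$.

Finally, $f(0)$ is a rational point of $\cl h(C_0)$, and it lies in $B$ if and only if $0\in A$. In the latter case $f'(0)\ne0$, so $f(0)\in h(C_0)$. Thus $h$ is admissible.
\end{proof}

\subsection{A construction with prescribed denominators}\label{constr}

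Fix positive integers $(d_n)_{n\ge1}$ and positive real numbers $(\rho_n)_{n\ge3}$ such that
\begin{equation}\label{weights}
\rho_n^{1/n}\to0,\qquad \rho_nd_n\ge1,\qquad \lim_{n\to\infty}\rho_{n+k}d_n=\infty\ \text{ for each } k\ge0.
\end{equation}
Let $\mathcal B$ be the Banach space of real power series $g=\sum_{n\ge3}c_nz^n$ with
\[
\|g\|:=\sup_{n\ge3}|c_n|/\rho_n<\infty.
\]
Its elements are entire, and convergence in $\mathcal B$ implies uniform convergence on compact sets.

\begin{proposition}\label{engine}
Let $S\subseteq\R$ contain $0$ and have no accumulation point in $\R$. Let $f_0$ and $W$ be real entire functions, and put $\mathcal U=\{f_0+Wg: g\in\mathcal B,\ \|g\|<1\}$. Suppose that
\begin{itemize}
\item[(i)] $W(0)=1$, and the zeros of $W$ are the points of $S\setminus\{0\}$, each of order $3$;
\item[(ii)] $f_0(0)\in\Q$, and the coefficients of $z$ and $z^2$ in $f_0$ are integers;
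\item[(iii)] for $s\in S$, we have $(f_0'(s),f_0''(s))\ne(0,0)$, and $f_0(s)\in B$ if and only if $s\in A$;
\item[(iv)] for $f\in\mathcal U$ and $x\in\R\setminus S$, if $x\in A$ then $f(x)\in\cl B$, and if $f(x)\in B$ then $x\in\cl A$.
\end{itemize}
Then $\mathcal U$ contains $2^{\aleph_0}$ transcendental functions $f=\sum a_nz^n$ such that $a_0\in\Q$, $d_na_n\in\Z$ for all $n\ge1$, $f(X)=Y$, $f^{-1}(Y)=X$, and $f'\ne0$ on $X\setminus S$.
\end{proposition}

The rest of this subsection proves the proposition. We give $f_0+W\mathcal B$ the complete metric $\dist(f_0+Wg,f_0+W\tilde g)=\|g-\tilde g\|$. By (i), all its elements have the same $2$-jets on $S$. By (iii), none of them is constant. Let $\mathcal M$ be the set of $f=\sum a_nz^n\in\mathcal U$ with $d_na_n\in\Z$ for all $n\ge1$.

We use the following classical rounding procedure. Let $U$ and $V$ be real power series with $V(0)=1$, and let $N\ge3$. For $n\ge N$, the coefficient of $z^n$ in
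\begin{equation}\label{round}
U+V\sum_{j\ge N}c_jz^j
\end{equation}
is $c_n$ plus a quantity which depends only on the $c_j$ with $j<n$. So we can choose real numbers $c_N,c_{N+1},\ldots$ successively, with $|c_n|\le1/(2d_n)$, in such a way that this coefficient lies in $d_n^{-1}\Z$ for all $n\ge N$. For $U=f_0$, $V=W$ and $N=3$, the series $\sum c_jz^j$ has norm at most $1/2$. Together with (ii), this shows that $\mathcal M\ne\emptyset$.

\begin{lemma}\label{interp}
Let $f\in\mathcal M$, let $F\subseteq\C\setminus S$ be finite and symmetric, let $\tau\in\C\setminus(S\cup F)$, and let $\e>0$. There is $\delta>0$ with the following property. Suppose that $|x-\tau|<\delta$ and $|y-f(\tau)|<\delta$, where $x$ and $y$ are real if $\tau$ is real. Then $x\notin S\cup F$, and there is $\tilde f\in\mathcal M$, with the same $1$-jets as $f$ on $F$, such that
\[
\dist(\tilde f,f)<\e,\qquad\tilde f(x)=y,\qquad\tilde f'(x)\ne0.
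\]
\end{lemma}

\begin{proof}
We may assume that $\dist(f,f_0)+\e<1$. Restrict $x$ to a compact neighbourhood of $\tau$ disjoint from $S\cup F$, taken in $\R$ if $\tau$ is real and in $\C\setminus\R$ otherwise. Put
\[
Z_x=F\cup\{x,\bar x\},\qquad P_x(z)=\prod_{\zeta\in Z_x}(1-z/\zeta)^2.
\]
The real polynomials $P_x$ have a common degree $k$, and their lengths are bounded by a constant $L$. By \eqref{weights}, we can fix $N\ge3$ such that
\begin{equation}\label{N}
L\le\e\rho_{n+j}d_n\qquad(n\ge N,\ 0\le j\le k).
\end{equation}

Take $y'\ne0$ with $|y'-f'(\tau)|<\delta$, real if $\tau$ is real. The function $Wz^N$ has no zero in $Z_x$. By Hermite interpolation, there is a unique polynomial $Q$ of degree less than $k$ such that $U=f+Wz^NQ$ has the same $1$-jets as $f$ on $F$, the $1$-jet $(y,y')$ at $x$, and the conjugate $1$-jet at $\bar x$. By uniqueness, $Q$ is real. Its coefficients depend continuously on $(x,y,y')$ and vanish at $(\tau,f(\tau),f'(\tau))$. Hence $\|z^NQ\|<\e/2$ if $\delta$ is small enough.

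Apply \eqref{round} to this $U$ and to $V=WP_x$. We obtain
\[
\tilde f=f+W\Big(z^NQ+P_x\sum_{n\ge N}c_nz^n\Big).
\]
By \eqref{N}, we have $|c_{l-j}|\le\e\rho_l/(2L)$ whenever $0\le j\le k$ and $l-j\ge N$. So the coefficient of $z^l$ in $P_x\sum c_nz^n$ has absolute value at most $\e\rho_l/2$. Therefore $\dist(\tilde f,f)<\e$. The coefficients of $\tilde f$ of index less than $N$ are those of $f$, and the others have been rounded, so $\tilde f\in\mathcal M$. Finally, $\tilde f$ and $U$ have the same $1$-jets on $Z_x$.
\end{proof}

Call a finite symmetric set $F\subseteq\C\setminus S$ \textit{good} for $f\in\mathcal M$ if every $x\in F$ satisfies $f'(x)\ne0$ and $x\in X\iff f(x)\in Y$. If $F$ is good for $f$, and we apply Lemma \ref{interp} with $x\in X$ and $y\in Y$, then $F\cup\{x,\bar x\}$ is good for $\tilde f$, because $X$ and $Y$ are symmetric.

If $F$ is good for $f$ and $0<\e<1-\dist(f,f_0)$, we define the \textit{box} with centre $f$ and radius $\e$ by
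\[
\mathcal V(f,F,\e)=\{\tilde f\in\mathcal M:\ \dist(\tilde f,f)\le\e,\ \ \tilde f=f\text{ and }\tilde f'=f'\text{ on }F\}.
\]
Boxes are closed in $f_0+W\mathcal B$. They exist, since we may take $F=\emptyset$. Suppose that $\tilde f\in\mathcal V(f,F,\e)$, that $\dist(\tilde f,f)<\e$, and that $\tilde F\supseteq F$ is good for $\tilde f$. Then $\mathcal V(\tilde f,\tilde F,\tilde\e)\subseteq\mathcal V(f,F,\e)$ for all small $\tilde\e$.

\begin{lemma}\label{boxes}
Every box contains two disjoint boxes. Moreover, let $\alpha\in X\setminus S$, let $\beta\in Y$, and let $R$ be a positive integer. For each of the following conditions, every box contains a box all of whose elements $f$ satisfy it:
\begin{itemize}
\item[(1)] $f(\alpha)\in Y$ and $f'(\alpha)\ne0$;
\item[(2)] $\beta\in f(\C)$;
\item[(3)] every zero of $f-\beta$ in the disc $|z|<R$ belongs to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
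Let $\mathcal V=\mathcal V(f,F,\e)$ be a box. Apply Lemma \ref{interp} with a nonreal point $x=\tau\notin F$ and with $y\ne f(\tau)$, and put $u=\tilde f-f\not\equiv0$. Both $f+u$ and $f-u$ belong to $\mathcal V$ and are at distance less than $\e$ from $f$. Small boxes centred at them, with the same set $F$, are disjoint and contained in $\mathcal V$.

(1) If $\alpha\in F$, there is nothing to do. Otherwise, apply Lemma \ref{interp} with $x=\tau=\alpha$ and with $y\in Y$ close to $f(\alpha)$. If $\alpha$ is real, then (iv) allows us to take $y\in B$. A small box $\mathcal V(\tilde f,F\cup\{\alpha,\bar\alpha\},\tilde\e)$ is as required.

(2) One of the functions $f$, $f+u$, $f-u$ takes the value $\beta$. Otherwise $u/(f-\beta)$ would be an entire function omitting $1$ and $-1$, and hence constant by Picard's theorem. This is impossible, as $u(0)=0$ and $u\not\equiv0$. By Rouch\'e's theorem, all the elements of a small box centred at that function take the value $\beta$.

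(3) Take an open disc $D\supseteq\{|z|<R\}$ such that $f\ne\beta$ on $\partial D$. By Rouch\'e's theorem, after decreasing $\e$, all the elements of $\mathcal V$ take the value $\beta$ the same number $\nu$ of times in $D$, counting multiplicities.

Suppose that $f(\tau)=\beta$ for some $\tau\in D\setminus(S\cup F)$. Apply Lemma \ref{interp} with $y=\beta$ and with $x\in X\cap D$ close to $\tau$. If $\tau$ is real, then $\beta\in B$, and (iv) allows us to take $x\in A$. Replace $\mathcal V$ by a box $\mathcal V(\tilde f,F\cup\{x,\bar x\},\tilde\e)$ contained in it. This increases the number of points of $F\cap D$ at which the centre takes the value $\beta$. That number never exceeds $\nu$.

So, after finitely many steps, we reach a box $\mathcal V(f,F,\e)$ such that all the zeros of $f-\beta$ in $D$ lie in $F\cup S$. They belong to $X$, by (iii) and because $F$ is good. Those in $F$ are simple, and those in $S$ have multiplicity at most $2$. Any element $\tilde f$ of this box has the same $1$-jets on $F$ and the same $2$-jets on $S$ as $f$. Hence these points are zeros of $\tilde f-\beta$ with the same multiplicities. The multiplicities add up to $\nu$, so $\tilde f-\beta$ has no other zero in $D$.
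\end{proof}

To finish the proof of Proposition \ref{engine}, enumerate the countably many conditions (1), (2) and (3). Start from any box. At step $n$, choose inside each box of the previous step two disjoint boxes, of radius at most $2^{-n}$, whose elements satisfy the $n$-th condition. By completeness, each infinite branch of this binary tree determines a function $f\in\mathcal M$ which satisfies all the conditions. Different branches give different functions.

By (1) and (iii), we have $f(X)\subseteq Y$, and $f'\ne0$ on $X\setminus S$. By (3), we have $f^{-1}(Y)\subseteq X$. Thus $f^{-1}(Y)=X$, and (2) gives $f(X)=Y$. Also $a_0=f_0(0)\in\Q$. Since $\Q[z]$ is countable, $2^{\aleph_0}$ of these functions are transcendental. \qed

\subsection{The shape on the real line}

A \textit{zigzag} for $(A,B)$ consists of two real sequences $(s_j)_{j\in\Z}$ and $(t_j)_{j\in\Z}$ with the following properties. The first is strictly increasing, with $s_0=0$ and $s_j\to\pm\infty$ as $j\to\pm\infty$. The second satisfies $t_j\ne t_{j+1}$ for all $j$. Moreover, if $I_j=(s_j,s_{j+1})$ and $J_j$ is the open interval with endpoints $t_j$ and $t_{j+1}$, then
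\begin{itemize}
\item[(Z1)] $t_0\in\Q$, and $t_j\in B$ if and only if $s_j\in A$;
\item[(Z2)] for each $j$, either $A$ is dense in $I_j$ and $B$ is dense in $J_j$, or $A\cap I_j=B\cap J_j=\emptyset$.
\end{itemize}
We call $s_j$ a \textit{fold} if $t_{j-1}$ and $t_{j+1}$ lie on the same side of $t_j$.

\begin{lemma}\label{zig}
If {\rm(b)} holds, then there is a zigzag with no fold in $A$.
\end{lemma}

\begin{proof}
Let $h$ be an admissible morphism, and let $r$ be a rational number as in the definition of admissibility. Put $S_0=E(A)\cup\{0\}$. Since $A$ is countable, we can add points of $\R\setminus(A\cup S_0)$ to $S_0$ and obtain a sequence $(s_j)$ as above in which no two consecutive terms lie in $S_0$.

Put $t_0=r$, and put $t_j=h(s_j)$ if $s_j\in E(A)$. These definitions agree when $0\in E(A)$. If $s_j$ is an added point and lies in the vertex $I$, choose $t_j\in h(I)\setminus(B\cup\{r\})$, with distinct values for distinct added points. If $0\in A\setminus E(A)$, then $s_{-1},s_1\in C_0$ and $r$ lies in the open interval $h(C_0)$, so we may also require that $t_{-1}<r<t_1$.

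Condition (Z1) is clear. Each $I_j$ lies in a vertex $I$, and $t_j,t_{j+1}\in\cl h(I)$. These two numbers are distinct, because at least one of them comes from an added point. So $J_j\subseteq h(I)$, which gives (Z2).

Finally, let $s_j\in A$, so that $s_j\in S_0$. If $s_j$ is an edge, then $t_{j-1}$ and $t_{j+1}$ lie in the two different vertices joined by $t_j$. Otherwise $j=0$ and $t_{-1}<t_0<t_1$. In neither case is $s_j$ a fold.
\end{proof}

For a $C^2$ function $u$ on $\R$, write $[u](x)=\max\{|u(x)|,|u'(x)|,|u''(x)|\}$. Note that $[uv]\le4[u][v]$. We need the following case of Hoischen's theorem \cite{Ho}:

\smallskip
\textit{Let $\varphi:\R\to\R$ be of class $C^2$, let $\e:\R\to(0,\infty)$ be continuous, and let $S\subseteq\R$ have no accumulation point in $\R$. Then there is an entire function $g$, with the same $2$-jets as $\varphi$ on $S$, such that $[g-\varphi]<\e$ on $\R$.}
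\smallskip

\noindent Replacing $g(z)$ by $(g(z)+\overline{g(\bar z)})/2$, we may take $g$ real.

\begin{lemma}\label{frame}
Suppose that a zigzag is given, let $S=\{s_j:j\in\Z\}$, and assume \eqref{weights}. Then there are $f_0$ and $W$ satisfying {\rm(i)--(iv)} of Proposition \ref{engine} such that $f_0'(s_j)\ne0$ whenever $s_j$ is not a fold.
\end{lemma}

\begin{proof}
Put $m_j=2$ if $s_j$ is a fold, and $m_j=1$ otherwise. Choose a smooth function $\varphi:\R\to\R$ such that $\varphi'\ne0$ on each $I_j$ and
\[
\varphi(x)=t_j\pm(x-s_j)^{m_j}\quad\text{near } s_j,
\]
where the sign is that of $t_{j+1}-t_j$. For each fold $s_j$, choose an open interval $K_j\ni s_j$ on which this formula holds. The function $|\varphi'|$ is positive on the closed set $\R\setminus\bigcup K_j$. So there is a continuous $\e:\R\to(0,1]$ with $\e\le|\varphi'|$ on that set.

By Hoischen's theorem, there is a real entire function $f_0$ with the same $2$-jets as $\varphi$ on $S$ and with $[f_0-\varphi]<\e/2$. It satisfies (ii), (iii) and the last assertion of the lemma.

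We now construct $W$. Put
\[
M(x)=1+\sum_{n\ge3}n^2\rho_n(1+|x|)^n,\qquad \eta=\frac{\e}{8M}.
\]
Then $[g/z^3]\le M$ on $\R$ whenever $\|g\|\le1$. By Weierstrass's theorem, there is a real entire function $\Pi(z)=z^3+\cdots$ whose zeros are the points of $S$, each of order $3$. Let $\chi\ge0$ be a smooth function which is positive exactly on $(-1,1)$, with $\chi(0)=1$. If the numbers $\lambda_k\in(0,1)$ are small enough, then the locally finite sum $w_1(x)=\sum_{k\in\Z}\lambda_k\chi(x-k)$ satisfies $[\Pi w_1]\le\eta/48$. Since $\Pi$ vanishes to order $3$ at $0$, the function $[\Pi\,\chi(\cdot/\delta)]$ is uniformly $O(\delta)$ as $\delta\to0$, and it vanishes outside $[-\delta,\delta]$. Hence, for small $\delta$, the smooth function
\[
w(x)=w_1(x)+(1-\lambda_0)\chi(x/\delta)
\]
satisfies $w>0$, $w(0)=1$ and $[\Pi w]\le\eta/24$.

By Hoischen's theorem again, there is a real entire function $H$ with $H(0)=0$ and $[H-\log w]<1$. Then $[e^{H-\log w}]\le2e<6$, so $[\Pi e^H]\le24[\Pi w]\le\eta$. The function $W=\Pi e^H/z^3$ satisfies (i), and $[Wg]\le4\eta M=\e/2$ whenever $\|g\|\le1$.

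Thus every $f\in\mathcal U$ has the same $2$-jets as $\varphi$ on $S$ and satisfies $[f-\varphi]<\e$. It follows that $f'\ne0$ on $\R\setminus\bigcup K_j$. On $K_j$ we have $|f''|>1$, so $f'$ vanishes there only at $s_j$. Therefore $f$ maps each $I_j$ monotonically onto $J_j$, and (iv) follows from (Z2).
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $d_n^{1/n}\to\infty$, and put
\[
\rho_n=2^n\max\{1/d_j:\ n/2\le j\le n\}.
\]
Then $\rho_n^{1/n}\to0$, and $\rho_{n+k}d_n\ge2^{n+k}$ for $n\ge k$. So \eqref{weights} holds. By Lemmas \ref{zig} and \ref{frame}, Proposition \ref{engine} applies. The functions that it provides also satisfy $f'=f_0'\ne0$ on $X\cap S$, because no fold lies in $A$. Hence they are solutions.

For the second assertion, note that both graphs consist of one black vertex, and that $0\notin A$ and $0\notin B$. So (b) holds. By hypothesis, there is $C>1$ such that $d_n\le C^n$ for infinitely many $n$. Suppose that $f$ is a solution with $d_na_n\in\Z$ for all $n\ge1$, and let $b$ be the denominator of $a_0$. The denominator of $a_0+\cdots+a_n$ divides $bd_n$, and $f(1)\in\sqrt2+\Q$ is a quadratic irrational. By Liouville's inequality, there is $c>0$ such that
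\[
\Big|\sum_{j>n}a_j\Big|=|f(1)-(a_0+\cdots+a_n)|\ge c\,C^{-2n}
\]
for infinitely many $n$. But $f$ is entire, so the left side is $O(R^{-n})$ for every $R>1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We proved in Subsection \ref{nec} that each of (a) and (c) implies (b). By Theorem \ref{t2} with $d_n=n!$, (b) implies (a). Since (b) depends only on $A$ and $B$, it also implies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Replacing $\omega(n)$ by $\min\{\omega(n),\sqrt n\}$, we may assume that $\omega(n)\le\sqrt n$. Take $d_n=n!$ and $\rho_n=n^{\omega(n)}/n!$. Since $\rho_{n+k}d_n\ge(n+k)^{\omega(n+k)-k}$, condition \eqref{weights} holds. Apply Proposition \ref{engine} with $S=\{0\}$, $W=1$ and $f_0=r+z$. Condition (iv) is automatic, because $A$ and $B$ are both dense or both empty. We obtain $2^{\aleph_0}$ solutions with $f(0)=r$, $f'(0)=1$ and $f''(0)=0$, such that $f^{(n)}(0)$ is an integer of absolute value at most $n!\rho_n=n^{\omega(n)}$ for $n\ge3$.

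Now let $X=Y=\Q(i)$, and suppose that $f=\sum b_nz^n/n!$ is a solution with $b_n\in\Z$ for $n\ge1$ and $b_n=O(n^C)$, where $C$ is a positive integer. Put $k=2C+1$. For $q=1,\ldots,k$, the number $f(1/q)$ is rational. Hence, for large $n$,
\[
T_n(q):=n!\,q^n\Big(f(1/q)-\sum_{m=0}^n\frac{b_m}{m!\,q^m}\Big)
=\sum_{j=1}^k\frac{n!\,b_{n+j}}{(n+j)!}\,q^{-j}+O(n^{-C-2})
\]
is an integer. The matrix $(q^{-j})_{1\le q,j\le k}$ is invertible. So there are integers $\mu_1,\ldots,\mu_k$ such that $\sum_q\mu_qq^{-j}$ is a nonzero number $\mu$ for $j=C+1$ and vanishes for the other $j\in\{1,\ldots,k\}$. Then
\[
\sum_{q=1}^k\mu_qT_n(q)=\mu\,\frac{n!\,b_{n+C+1}}{(n+C+1)!}+O(n^{-C-2}).
\]
This integer is $O(1/n)$, so it vanishes for large $n$. It follows that $b_{n+C+1}=O(1/n)$, so this integer also vanishes for large $n$. Thus $f$ is a polynomial, a contradiction.
\end{proof}

\begin{remark}
The proof also settles the problem in which the condition $f'\ne0$ on $X$ is omitted: there are uncountably many such functions if and only if $(A,B)$ has a zigzag, now with folds allowed in $A$. Sufficiency follows from Lemma \ref{frame} and Proposition \ref{engine}. Conversely, Proposition \ref{rigid} shows that $E(A)$ has no accumulation point. Given one of the functions $f$, we then obtain a zigzag by letting $(s_j)$ enumerate $E(A)\cup\Z\cup\{x\in\R:f'(x)=0\}$ and putting $t_j=f(s_j)$.
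\end{remark}

\begin{remark}
Let $X^*=\{\bar x:x\in X\}$. Suppose that $X$ and $Y$ are countable and that, instead of symmetry, the four sets $X\cap X^*$, $X\setminus X^*$, $Y\cap Y^*$ and $Y\setminus Y^*$ are dense in $\C$. Then the equivalence of (a) and (b) and the existence statements of Theorems \ref{t2} and \ref{t3} remain true. Indeed, symmetry was used only to ensure that $F\cup\{x,\bar x\}$ is good. For this it suffices, at the nonreal points in parts (1) and (3) of Lemma \ref{boxes}, to choose $y$, respectively $x$, so that $\bar x\in X\iff\bar y\in Y$. We have not classified the remaining nonsymmetric pairs, nor the pairs which are not dense in $\C$.
\end{remark}

\end{document}
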